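\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\T}{\mathfrak S}
\newcommand{\tx}{\tilde x}
\newcommand{\tf}{\tilde f}
\newcommand{\ba}{{\bar\alpha}}
\newcommand{\SDP}{\mathrm{SDP}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}

\title{Sharp mesh size and complexity of CPA contraction metrics for periodic orbits}
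\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Giesl and Hafstein compute continuous piecewise affine (CPA) contraction metrics for time-periodic systems by semidefinite optimization. For a $C^2$ system with an exponentially stable periodic orbit, they proved feasibility on all sufficiently fine standard triangulations.

We show that the method works for $C^1$ systems and recovers the largest Floquet exponent to any accuracy $\epsilon$, and we determine the worst-case cost. Let the derivative of the vector field have H\"older order $\alpha>0$, and let $m$ be the size of the largest Jordan block of a dominant Floquet multiplier. A mesh size of order $\epsilon^{\max(2m-1,\,2m/\alpha)}$ suffices. On a triangulation adapted to the orbit, $O(\epsilon^{-\max(2m-1,\,m/\alpha)})$ simplices suffice, in every dimension. Both exponents are optimal for all $m$ and $\alpha$. The lower bounds apply to every CPA metric, however it is computed.
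\end{abstract}

\section{Introduction}

Let $\dot x=f(t,x)$, $x\in\R^n$, be an ODE of period $T$ in $t$ with an exponentially stable periodic orbit, and let $-\nu_0<0$ be the largest real part of its Floquet exponents. We ask how large a piecewise affine certificate has to be in order to prove, on a compact part of the basin of attraction, a rate of attraction close to $\nu_0$.

\medskip\noindent{\bf Contraction metrics}

A symmetric, positive definite matrix function $M(t,x)$ is a contraction metric of rate $\kappa$ if
\begin{equation}\label{L}
\cL_\kappa M:=M'+MD_xf+D_xf^TM+2\kappa M\preceq0,
\end{equation}
where the prime is the orbital derivative. Criteria of this kind go back to Borg \cite{Borg}; see \cite{GHK} for a survey. {\bf Converse theorems} provide metrics of every rate $\kappa<\nu_0$, see \cite{G04} for periodic and \cite{G18} for autonomous systems. Matveev and Pogromsky \cite{MP} characterize contraction of $C^1$ systems by continuous metrics. For polynomial systems, {\bf sums of squares} give convergent bounds on the largest Lyapunov exponent \cite{OG}.

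\medskip\noindent{\bf CPA metrics and semidefinite optimization}

Giesl and Hafstein \cite{GH} take $M$ affine on each simplex of a triangulation and replace the contraction condition by finitely many matrix inequalities. Their main result \cite[Theorem 5.1]{GH} says that, for $f\in C^2$, these inequalities can be solved after sufficiently many uniform refinements. A solution bounds the Floquet exponent, but this bound is not shown to converge to $-\nu_0$. Later work combines collocation with a CPA verification, again on sufficiently fine triangulations \cite{GHM}.

We insert the term $2\kappa M$ into the problem of \cite{GH} and prove feasibility for every $\kappa<\nu_0$, assuming only $f\in C^1$. Our main results are quantitative. With $m$ and $\alpha$ as in the abstract, put
\begin{equation}\label{pq}
p:=\max\Big(2m-1,\frac{2m}{\alpha}\Big),\qquad q:=\max\Big(2m-1,\frac m\alpha\Big).
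\end{equation}
\begin{itemize}
\item The rate $\nu_0-\epsilon$ is reached on every shape-regular triangulation of mesh size $h\le c\epsilon^p$. For the triangulations of \cite{GH}, the exponent $p$ cannot be lowered. In particular, the error in the Floquet exponent is $O(h^{1/(2m)})$ for $f\in C^2$ and $O(h^{1/(2m-1)})$ for $f\in C^3$, and further smoothness does not help.
\item The same rate is reached on a shape-regular triangulation with $O(\epsilon^{-q})$ simplices. The exponent $q$ cannot be lowered, even if arbitrary triangulations are allowed. For $f\in C^2$ this gives $O(\epsilon^{-(2m-1)})$ simplices, compared with $O(\epsilon^{-2m(n+1)})$ under uniform refinement.
\end{itemize}
The first result, like \cite{GH}, needs no information about the position of the orbit. The triangulation in the second is built around the orbit. Optimality always refers to the worst case for given $n$, $m$ and $\alpha$.

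To our knowledge, no sharp bounds of this kind were known for CPA contraction metrics. Ahmadi and Jungers \cite{AJ} show that Lyapunov functions for switched systems may need arbitrarily many pieces; there the system varies, while here it is fixed. We take the interpolation of a smooth metric from \cite{GH}, and the weighting of a metric by a Lyapunov function from \cite{G04,G18}. One lower bound uses the interpretation of upwind differences as a Markov chain, see \cite{DL,LL}.

Section \ref{s:pre} fixes the notation and Section \ref{s:sdp} states the optimization problem. Section \ref{s:smooth} constructs the smooth functions which are interpolated in Section \ref{s:feas} to prove feasibility (Theorems \ref{thA} and \ref{thB}). Section \ref{s:low} proves optimality (Theorem \ref{thC}).

\section{Preliminaries}\label{s:pre}

Let $S^1_T=\R/T\Z$ and $f\in C^1(S^1_T\times\R^n,\R^n)$. We write $\tx=(t,x)$ and $\tf=(1,f)$, and $S_s$ is the flow of $\tf$. The symbol $\nabla$ denotes the derivative with respect to all $n+1$ variables, so that $\varphi'=\nabla\varphi\cdot\tf$. We use the Euclidean norm $|\cdot|$ and the spectral norm $\|\cdot\|$.

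For $\alpha=k+\beta$ with $k\in\mathbb N_0$ and $0<\beta\le1$, we write $f\in\cF_\alpha$ if $f\in C^{k+1}$ and its derivatives of order $k+1$ are locally $\beta$-H\"older. Thus $C^2\subset\cF_1$ and $C^3\subset\cF_2$. We put $\ba=\min(\alpha,1)$.

Let $x_*$ be a $T$-periodic solution with orbit $\Omega$. Put $A_0(t)=D_xf(t,x_*(t))$ and let $Y(\cdot,\cdot)$ be the transition matrix of $\dot v=A_0v$. We assume that $Y(T,0)$ has spectral radius $e^{-\nu_0T}<1$. The size of its largest Jordan block with an eigenvalue of this modulus is denoted by $m$. Then
\begin{equation}\label{Y}
\|Y(t+s,t)\|\le C(1+s)^{m-1}e^{-\nu_0s},\qquad s\ge0.
\end{equation}

Fix a compact subset $\cC$ of the basin of attraction $A(\Omega)$. Let $G$ be the forward orbit of a compact neighbourhood of $\cC\cup\Omega$ in $A(\Omega)$. Since compact subsets of the basin are attracted uniformly, $G$ is compact and positively invariant. We also use the coordinates $(t,y)$, where
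\[
y=x-x_*(t),\qquad \dot y=F(t,y):=f(t,x_*+y)-f(t,x_*).
\]
This change of coordinates is $C^2$.

The letters $C$ and $c$ denote positive constants that may change from line to line. They may depend on the system, on $\cC$, and on the fixed numbers $d,\Lambda,\beta$ below, but not on $\epsilon$ or on the triangulation. Expanding $(\eta I-\Delta)^TM(\eta I-\Delta)\succeq0$ gives
\begin{equation}\label{young}
M\Delta+\Delta^TM\preceq\eta M+\eta^{-1}\|M\|\,\|\Delta\|^2I\qquad(M\succeq0,\ \eta>0).
\end{equation}

\section{A solution of the optimization problem certifies a rate}\label{s:sdp}

\subsection{Triangulations}

A triangulation $\cT$ is a set of $(n+1)$-simplices $\T_\nu\subset\R^{n+1}$, any two of which are disjoint or meet in a common face. We require it to be invariant under $t\mapsto t+T$, with a finite number $\#\cT$ of simplices per period. Their union is denoted by $\cD$. We call $\cT$ a triangulation \emph{for $\cC$} if $\cC\subset\cD$ and every simplex meets $\cC$.

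Let $\T_\nu$ have vertices $\tx_0,\ldots,\tx_{n+1}$ and diameter $h_\nu$, and put $h=\max_\nu h_\nu$. Let $X_\nu$ be the matrix with rows $(\tx_k-\tx_0)^T$, $k\ge1$. We call $\cT$ \emph{$d$-regular} if $h_\nu\|X_\nu^{-1}\|\le d$ for all $\nu$.

The standard triangulation $\cT_K^\cC$ of \cite[Section 4.1]{GH} starts from the lattice $2^{-K}T\diag(1,s_1,\ldots,s_n)\Z^{n+1}$ with fixed $s_i>0$. It cuts each box into simplices spanned by corners of the box, and keeps those which meet $\cC^\circ$. If $\cC=\overline{\cC^\circ}$, this is a $d$-regular triangulation for $\cC$, with $d$ independent of $K$ and $h$ of order $2^{-K}$.

We write $\osc_\nu\varphi$ for the diameter of $\varphi(\T_\nu)$. Let $w$ be the gradient of the affine interpolant of $\varphi\in C^1(\T_\nu)$, and let $\tx\in\T_\nu$. By the mean value theorem, the entries of $X_\nu(w-\nabla\varphi(\tx))$ are bounded by $h_\nu\osc_\nu\nabla\varphi$. Hence, on a $d$-regular triangulation,
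\begin{equation}\label{interp}
|w-\nabla\varphi(\tx)|\le\sqrt{n+1}\,d\,\osc_\nu\nabla\varphi .
\end{equation}

\subsection{The semidefinite optimization problem with a rate}

For a symmetric matrix function $M$, let $w^\nu_{ij}$ be the gradient of the affine interpolant of $M_{ij}$ on $\T_\nu$. Let $\cL^\nu_\kappa M$ be the expression (\ref{L}) formed with this interpolant. Both depend linearly on the values $M(\tx_k)$.

\begin{definition}
A CPA metric of rate $\kappa$ on $\cT$ is a continuous, $T$-periodic, symmetric and positive definite matrix function $M$ on $\cD$ which, on every $\T_\nu$, is affine and satisfies $\cL^\nu_\kappa M\preceq0$.
\end{definition}

Suppose that such a metric exists with $\kappa>0$. By \cite[Theorem 3.4 and Lemma 4.7]{GH}, every non-empty, compact, connected, positively invariant subset of $\cD^\circ$ then contains exactly one periodic orbit and lies in its basin. The Floquet exponents of this orbit have real parts at most $-\kappa$.

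Fix $\epsilon_0>0$ and weights $a_\nu,b_\nu\ge0$. The problem $\SDP(\kappa)$ has as variables the symmetric matrices $M(\tx_k)$ and numbers $C_\nu,D_\nu$. With $E_\nu:=a_\nu C_\nu+b_\nu D_\nu$, its constraints, for all simplices and their vertices, are:
\begin{enumerate}
\item {\bf Periodicity:} $M$ agrees at vertices which differ by a period.
\item {\bf Bound on $M$:} $M(\tx_k)\preceq C_\nu I$.
\item {\bf Bound on the gradient:} $\|w^\nu_{ij}\|_\infty\le D_\nu/(n+1)$.
\item {\bf Positivity:} $M(\tx_k)\succeq\epsilon_0I$.
\item {\bf Contraction:} $\cL^\nu_\kappa M(\tx_k)+(E_\nu+1)I\preceq0$.
\end{enumerate}
The problem of \cite{GH} is $\SDP(0)$ with particular weights $a_\nu=O(h_\nu)$ and $b_\nu=O(h_\nu^2)$. Our feasibility theorems cover these weights, as well as the following ones, which involve no second derivatives.

\begin{lemma}\label{sound}
Let $\omega_\nu=\osc_\nu D_xf$ and $b_\nu\ge n\osc_\nu f$. A solution of $\SDP(\kappa)$ defines a CPA metric
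\begin{enumerate}
\item[(i)] of rate $\kappa$, if $a_\nu\ge2\omega_\nu$ for all $\nu$;
\item[(ii)] of rate $\kappa-\epsilon$, if $\epsilon>0$ and $a_\nu\ge\min(2\omega_\nu,\omega_\nu^2/(2\epsilon))$ for all $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tx=\sum_k\lambda_k\tx_k\in\T_\nu$ be a convex combination. Put $M_k=M(\tx_k)$ and $\Delta_k=D_xf(\tx)-D_xf(\tx_k)$. Then
\[
\cL^\nu_\kappa M(\tx)=\sum_k\lambda_k\Big[\cL^\nu_\kappa M(\tx_k)+\big(w^\nu_{ij}\cdot(\tf(\tx)-\tf(\tx_k))\big)_{ij}+M_k\Delta_k+\Delta_k^TM_k\Big].
\]
The second matrix has norm at most $b_\nu D_\nu$. The sum of the last two is bounded above by $2\omega_\nu C_\nu I$. By (\ref{young}), it is also bounded above by $2\epsilon M_k+\omega_\nu^2C_\nu I/(2\epsilon)$. Now apply Constraint 5. Positivity follows from Constraint 4.
\end{proof}

\section{Smooth metrics with a nearly optimal rate}\label{s:smooth}

\begin{lemma}\label{smooth}
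Let $\cA$ be a continuous matrix function on $S^1_T\times\R^n$ which equals $A_0$ on $\Omega$, and let $\kappa<\nu_0$. There is a symmetric matrix function $P$, of class $C^\infty$ in $(t,y)$, such that on $G$
\[
P\succ0,\qquad P'+P\cA+\cA^TP+2\kappa P\prec0 .
\]
\end{lemma}

\begin{proof}
Let $\partial_s\Phi(s,\tx)=\cA(S_s\tx)\Phi(s,\tx)$ and $\Phi(0,\tx)=I$. We have $\cA(S_s\tx)-A_0(t+s)\to0$ uniformly on $G$. So (\ref{Y}) and Gronwall's inequality give
\begin{equation}\label{decay}
e^{\kappa s}\|\Phi(s,\tx)\|\to0\quad\text{as $s\to\infty$, uniformly on $G$.}
\end{equation}
Fix $\tau>0$ with $e^{2\kappa\tau}\|\Phi(\tau,\cdot)\|^2\le1/4$ on $G$. Let $\cB$ be smooth and uniformly close to $\cA$ on $G$, and let $\Psi$ be the corresponding solution matrix. The function $P_0=\int_0^\tau e^{2\kappa s}\Psi^T\Psi\,ds$ is positive definite and $C^1$ on $A(\Omega)$. On $G$ it satisfies
\[
P_0'+P_0\cB+\cB^TP_0+2\kappa P_0=e^{2\kappa\tau}\Psi(\tau,\cdot)^T\Psi(\tau,\cdot)-I\preceq-\tfrac12I .
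\]
Since $P_0$ stays bounded as $\cB\to\cA$, the left side remains negative definite when $\cB$ is replaced by $\cA$. Finally, approximate $P_0$ in the $C^1$ norm by a function which is smooth in $(t,y)$.
\end{proof}

\begin{lemma}\label{crit}
Let $\kappa<\nu_0$ and $\cD\subset G$. Let $M$ be a symmetric $C^1$ matrix function with $\cL_\kappa M\prec0$ on $G$. Put $C_\nu=\max_k\|M(\tx_k)\|$ and $D_\nu=(n+1)\max_{i,j}\|w^\nu_{ij}\|_\infty$. If
\begin{equation}\label{strict}
\cL^\nu_\kappa M(\tx_k)+E_\nu I\prec0
\end{equation}
for all simplices and their vertices, then $\SDP(\kappa)$ is feasible.
\end{lemma}

\begin{proof}
Take $\cA=D_xf$ in (\ref{decay}). The matrix $e^{2\kappa s}\Phi^TM(S_s\tx)\Phi$ decreases strictly and tends to zero, so $M(\tx)\succ0$. A large multiple of $(M,C_\nu,D_\nu)$ therefore satisfies all constraints.
\end{proof}

Our metrics have two parts. The first carries the rate on the orbit. For $0<\epsilon\le1$ put
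\[
\kappa=\nu_0-\epsilon,\qquad\mu=\epsilon^{2m-1},\qquad
N(t)=\mu\int_0^\infty e^{(2\nu_0-\epsilon)s}\,Y(t+s,t)^TY(t+s,t)\,ds .
\]
Then $N$ is periodic and positive definite, and
\begin{equation}\label{Node}
\dot N+NA_0+A_0^TN+2\kappa N=-\epsilon N-\mu I .
\end{equation}
By (\ref{Y}) and (\ref{Node}), $\|N\|+\|\dot N\|\le C$. With $\Delta:=D_xf-A_0$ we obtain from (\ref{young})
\begin{equation}\label{LN}
\cL_\kappa N=-\epsilon N-\mu I+N\Delta+\Delta^TN\preceq\big(-\mu+C\epsilon^{-1}\|\Delta\|^2\big)I .
\end{equation}

The second part provides a margin which grows with the distance from the orbit. Apply Lemma \ref{smooth} with rate $\nu_0/2$ to $\cA=\int_0^1D_xf(t,x_*+\lambda y)\,d\lambda$. Since $F=\cA y$, the function $V=y^TPy$ satisfies $V'\le-\nu_0V$ on $G$. For $0<\delta\le1$ put
\[
\varrho=(\delta^2+V)^{1/2}.
\]
On $G$, this function is comparable to $\delta+|y|$, and $|\nabla\varrho|\le C$. Here and below, the constants do not depend on $\delta$.

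\begin{lemma}\label{W}
For each $\beta>0$ there is a smooth symmetric $Q(t,y)$, independent of $\delta$, such that $W_\beta:=\varrho^\beta Q$ satisfies on $G$, for all $\kappa\le\nu_0$,
\[
\cL_\kappa W_\beta\preceq(C\delta^\beta-\varrho^\beta)I,\qquad
\|\nabla^jW_\beta\|\le C\varrho^{\beta-j}\quad(j=0,1,2).
\]
In the coordinates $(t,y)$ we also have $\|\nabla\partial_tW_\beta\|\le C\varrho^{\beta-1}$.
\end{lemma}

\begin{proof}
Lemma \ref{smooth} with $\cA=D_xf$ gives $Q$ with $\cL_{\nu_0}Q\preceq\frac18\beta\nu_0Q$. Scale it so that $\frac14\beta\nu_0Q\succeq I$. From $V'\le-\nu_0(\varrho^2-\delta^2)$ we get
\[
\cL_\kappa W_\beta\preceq\beta\nu_0\varrho^\beta\Big(\frac18-\frac12+\frac{\delta^2}{2\varrho^2}\Big)Q .
\]
This is at most $-\varrho^\beta I$ if $\varrho\ge2\delta$, and at most $C\delta^\beta I$ otherwise. The first claim follows. The others follow by the chain rule from $|\nabla V|\le C\varrho$ and $\|\nabla^2V\|\le C$, together with $|\partial_tV|\le C\varrho^2$ and $|\nabla\partial_tV|\le C\varrho$ in the coordinates $(t,y)$.
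\end{proof}

\section{Feasibility with a nearly optimal rate}\label{s:feas}

\subsection{Fine triangulations}

\begin{theorem}\label{thA}
Let $f$, $\Omega$ and $\cC$ be as in Section \ref{s:pre}, and fix $d,\Lambda>0$. Consider $d$-regular triangulations for $\cC$.
\begin{enumerate}
\item[(i)] For every $\kappa<\nu_0$ there is $h^*>0$ such that $\SDP(\kappa)$ is feasible whenever $h$ and all weights are at most $h^*$.
\item[(ii)] Let $f\in\cF_\alpha$, and let $p$ be given by (\ref{pq}). There is $c>0$ such that, for all $\epsilon\in(0,1]$, the problem $\SDP(\nu_0-\epsilon)$ is feasible whenever
\[
h\le c\,\epsilon^{p},\qquad a_\nu\le\Lambda h^{\ba},\qquad b_\nu\le\Lambda h .
\]
\end{enumerate}
\end{theorem}

Part (i) with $\kappa=0$ and $f\in C^2$ gives the feasibility theorem of \cite{GH}.

\begin{proof}
We have $\cD\subset G$ for small $h$. For (i), take $M=P$ from Lemma \ref{smooth} with $\cA=D_xf$. By (\ref{interp}) and uniform continuity of $\nabla M$, the differences $\cL^\nu_\kappa M(\tx_k)-\cL_\kappa M(\tx_k)$ tend to zero uniformly as $h\to0$, while $C_\nu$ and $D_\nu$ stay bounded. So Lemma \ref{crit} applies.

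For (ii) we may assume $\alpha\le2$, since $p=2m-1$ for all $\alpha\ge2$. Let $h\le\theta\delta^2$, where $\theta,\delta\in(0,1)$ will be chosen at the end; the constants $C$ do not depend on them. For small $\theta$, the function $\varrho$ varies by a factor of at most $2$ on each simplex. Put
\[
\sigma=\epsilon^{-1}\varrho^{2\alpha}+\varrho^2,\qquad\sigma_0=\epsilon^{-1}\delta^{2\alpha}+\delta^2,\qquad W=\epsilon^{-1}W_{2\alpha}+W_2 .
\]
Then $h\le h^{\ba}\le\sigma$, and Lemma \ref{W} gives
\begin{equation}\label{Wsum}
\cL_\kappa W\preceq(C\sigma_0-\sigma)I,\qquad\|\nabla^jW\|\le C\sigma\varrho^{-j}\quad(j=0,1,2).
\end{equation}

\medskip\noindent{\bf Step 1: The leading term.}
We construct a symmetric $U$ such that
\begin{equation}\label{U}
\cL_\kappa U\preceq(-\mu+C\sigma)I,\qquad\|U\|+\|\nabla U\|\le C,\qquad\osc_\nu\nabla U\le C\sigma .
\end{equation}
The first two bounds hold on $G$, and in the third $\sigma$ is evaluated at any point of $\T_\nu$.

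If $\alpha\le1$, take $U=N$. The first bound is (\ref{LN}) with $\|\Delta\|\le C|y|^\alpha$. By (\ref{Node}), $\dot N$ is $\alpha$-H\"older uniformly in $\epsilon$, which gives the third.

If $1<\alpha\le2$, we first remove the part of $\Delta$ which is linear in $y$. Square brackets indicate linear dependence on $y$. Let $A_1(t)[y]$ be the mollification in $t$, at scale $\delta$, of $\sum_iy_i\,\partial_{x_i}D_xf(t,x_*(t))$. The coefficients of this sum are $(\alpha-1)$-H\"older, so
\[
\|\Delta-A_1[y]\|\le C(|y|^\alpha+\delta^{\alpha-1}|y|)\le C\varrho^\alpha,\qquad\|\dot A_1\|\le C\delta^{\alpha-2}.
\]
Put $H[y]=NA_1[y]+A_1[y]^TN$ and, with $Y=Y(t+s,t)$,
\[
N_1(t)[y]=\int_0^\infty e^{2\kappa s}\,Y^T\,H(t+s)[Yy]\,Y\,ds .
\]
The integrand contains three factors $Y$, so (\ref{Y}) bounds $N_1$ uniformly in $\epsilon$. Moreover,
\[
\dot N_1[y]+N_1[A_0y]+N_1[y]A_0+A_0^TN_1[y]+2\kappa N_1[y]=-H[y].
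\]
As $A_0\in C^1$, this gives $\|\dot N_1\|\le C$, $\|\ddot N_1\|\le C\delta^{\alpha-2}$ and $\cL_\kappa(N_1[y])=-H[y]+O(|y|^2)$. For $U=N+N_1[y]$ we obtain
\[
\cL_\kappa U=-\epsilon N-\mu I+N(\Delta-A_1[y])+(\Delta-A_1[y])^TN+O(|y|^2).
\]
Now (\ref{young}) gives the first bound in (\ref{U}), and the second is clear. The third follows from $h\|\nabla^2U\|\le C\delta^2(1+\delta^{\alpha-2}\varrho)\le C\varrho^2$.

\medskip\noindent{\bf Step 2: Interpolation.}
Let $M=U+\Gamma W$ with $\Gamma>0$, and choose $C_\nu,D_\nu$ as in Lemma \ref{crit}. At a vertex of $\T_\nu$, the estimates (\ref{interp}), (\ref{Wsum}) and (\ref{U}) yield
\begin{align*}
\|\cL^\nu_\kappa M-\cL_\kappa M\|&\le C\sigma+C\Gamma\sigma h\varrho^{-2},\\
E_\nu&\le Ch^{\ba}(1+\Gamma\sigma)+Ch(1+\Gamma\sigma\varrho^{-1}).
\end{align*}
Both right sides are at most $C\sigma+C\theta^{\ba}\Gamma\sigma$. So the left side of (\ref{strict}), and also $\cL_\kappa M$ on $G$, are bounded above by
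\begin{equation}\label{final}
\big[-\mu+C\Gamma\sigma_0+(C+C\theta^{\ba}\Gamma-\Gamma)\sigma\big]I .
\end{equation}

\medskip\noindent{\bf Step 3: Choice of the parameters.}
With the constant $C$ of (\ref{final}), fix $\theta$ so small that $C\theta^{\ba}\le1/2$, and put $\Gamma=2C$. Let $\delta=c_1\epsilon^{p/2}$. By (\ref{pq}) we have $\sigma_0\le(c_1^{2\alpha}+c_1^2)\mu$, so (\ref{final}) is negative definite for small $c_1$. Lemma \ref{crit} proves feasibility for $h\le\theta c_1^2\epsilon^p$.
\end{proof}

\begin{corollary}\label{cor}
Let $\Omega\subset\cC^\circ$, $a_\nu=2\osc_\nu D_xf$ and $b_\nu=n\osc_\nu f$. For a $d$-regular triangulation $\cT$ for $\cC$, let $\kappa_\cT$ be the supremum of all $\kappa$ for which $\SDP(\kappa)$ is feasible. Then $\kappa_\cT\to\nu_0$ as $h\to0$. If $f\in\cF_\alpha$, then $0\le\nu_0-\kappa_\cT\le Ch^{1/p}$ for small $h$.
\end{corollary}

\begin{proof}
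Lemma \ref{sound}(i) and the quoted result of \cite{GH}, applied to the set $\Omega$, give $\kappa_\cT\le\nu_0$. The rest is Theorem \ref{thA}.
\end{proof}

\subsection{Triangulations adapted to the orbit}

\begin{theorem}\label{thB}
Let $f\in\cF_\alpha$, $\Omega$ and $\cC$ be as in Section \ref{s:pre}, let $q$ be given by (\ref{pq}), and fix $\Lambda>0$. There are $C,d>0$ such that, for every $\epsilon\in(0,1]$, some $d$-regular triangulation $\cT$ for $\cC$ satisfies
\[
\#\cT\le C\epsilon^{-q}
\]
and makes $\SDP(\nu_0-\epsilon)$ feasible for all weights with
\[
a_\nu\le\Lambda\min\big(h_\nu^{\ba},\,h_\nu+\epsilon^{-1}h_\nu^{2\ba}\big),\qquad b_\nu\le\Lambda h_\nu .
\]
\end{theorem}

For large $\Lambda$, the smallest weights in Lemma \ref{sound}(ii) are admissible, so we obtain a CPA metric of rate $\nu_0-2\epsilon$. For $f\in C^2$, the weights of Corollary \ref{cor} and those of \cite{GH} are admissible too.

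\begin{proof}
We may assume $\alpha\le1$, since $q=2m-1$ for all $\alpha\ge1$. Again $\theta,\delta\in(0,1)$ are small parameters on which the constants do not depend. The local mesh size will be
\[
\ell(y)=\theta\min(1,\delta+|y|).
\]
Steps 1 and 2 use two known devices, graded dyadic meshes \cite{BEG} and tent pitching \cite{EGSU}.

\medskip\noindent{\bf Step 1: Triangulation of the $y$-space.}
The maximal closed dyadic cubes $\mathfrak q$ with $\diam\mathfrak q\le\min_{\mathfrak q}\ell$ tile $\R^n$. The parent of such a cube violates this condition, and $\ell$ has Lipschitz constant $\theta<1$. Hence $\diam\mathfrak q\le\ell<4\diam\mathfrak q$ on $\mathfrak q$, and the sides of touching cubes differ by a factor of at most $2$.

For each point, take a smallest cube of the tiling which contains it, and the relatively open face of that cube in which it lies. These faces are the cells of a partition of $\R^n$, and the boundary of each cell is a union of cells. In order of increasing dimension, join the centre of each cell to the simplices in its boundary. This triangulates $\R^n$. The vertices in a cube of side $a$ lie in $\frac a4\Z^n$. So every $n$-simplex $\mathfrak s$ has diameter at most $\ell$ and volume at least $c\ell^n$, with $\ell$ evaluated anywhere in $\mathfrak s$.

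\medskip\noindent{\bf Step 2: Triangulation of the $(t,y)$-space.}
Number the vertices $z$ of Step 1 and choose $\tau_z\in\{T,T/2,T/4,\ldots\}$ with $T\ell(z)/2<\tau_z\le T\ell(z)$. Order the pairs $(t,z)$, $t\in\tau_z\Z$, first by $t$ and then by the number of $z$.

Over a simplex $\mathfrak s$, consider the graph of an affine function $t=t(y)$, given by its heights at the vertices. Run through the pairs belonging to vertices of $\mathfrak s$. At $(t,z)$, raise the height at $z$ from $t-\tau_z$ to $t$. The region between two successive graphs is an $(n+1)$-simplex with the \emph{vertical edge} $[t-\tau_z,t]\times\{z\}$. These simplices triangulate $\R\times\mathfrak s$ periodically. They match over common faces, because the order is the same for all $\mathfrak s$.

At the moment $(t,z)$, the height at any other vertex $z'$ lies in $[t-\tau_{z'},t]$. So each new simplex has diameter at most $C\ell$. Its volume is $\tau_z\operatorname{vol}(\mathfrak s)/(n+1)\ge c\ell^{n+1}$. Thus the triangulation is regular, with a constant depending only on $n$ and $T$. There are at most $C/\ell$ simplices per period over $\mathfrak s$.

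\medskip\noindent{\bf Step 3: Bending along the orbit.}
Let $\bar x(t,y)$ be the CPA interpolant of $(t,y)\mapsto x_*(t)$, and put $\Xi(t,y)=(t,y+\bar x(t,y))$. Since $x_*\in C^2$, (\ref{interp}) gives on each simplex
\begin{equation}\label{Xi}
\nabla\Xi=\begin{pmatrix}1&0\\ \dot x_*(t)&I\end{pmatrix}+O(\ell).
\end{equation}
For small $\theta$, the map $\bar x(t,\cdot)$ has Lipschitz constant at most $1/2$. Hence $\Xi$ is a piecewise affine homeomorphism of $\R^{n+1}$, and $\Xi$ and $\Xi^{-1}$ are uniformly Lipschitz.

Let $\cT$ consist of the image simplices which meet $\cC$. This is a $d$-regular triangulation for $\cC$ with $d$ independent of $\theta,\delta$, and
\begin{equation}\label{count}
\#\cT\le C\int_{|y|\le C}\ell(y)^{-n-1}dy\le C\theta^{-n-1}\delta^{-1}.
\end{equation}
The vertex $\Xi(t,z)$ has exactly the $(t,y)$-coordinates $(t,z)$. For small $\theta$, both $\T_\nu$ and $\Xi^{-1}\T_\nu$ lie in $G$, the latter read in the coordinates $(t,y)$. On these sets $h_\nu\le C\ell\le C\theta\varrho$, and $\varrho$ varies by a factor of at most $2$.

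\medskip\noindent{\bf Step 4: Interpolation.}
In this step, derivatives and oscillations are taken in the coordinates $(t,y)$ on $\Xi^{-1}\T_\nu$. For a $C^1$ function $\varphi$, let $w$ and $\hat w$ be the gradients of its interpolants on $\T_\nu$ and $\Xi^{-1}\T_\nu$. By (\ref{Xi}), at each vertex
\[
w\cdot\tf=\hat w\cdot(1,F)+O(\ell|\hat w|).
\]
The first entry of $\hat w$ is the mean $\overline{\partial_t\varphi}$ of $\partial_t\varphi$ over the vertical edge. Using (\ref{interp}) for the other entries, and $|F|\le C\varrho$, we obtain
\begin{equation}\label{vert}
w\cdot\tf-\varphi'=\overline{\partial_t\varphi}-\partial_t\varphi+O\big(\varrho\osc\nabla\varphi+\ell\max|\nabla\varphi|\big).
\end{equation}

This time put
\[
\sigma=\epsilon^{-1}\varrho^{2\alpha}+\varrho,\qquad\sigma_0=\epsilon^{-1}\delta^{2\alpha}+\delta,\qquad W=\epsilon^{-1}W_{2\alpha}+W_1 .
\]
Then (\ref{Wsum}) holds again, and $\|\nabla\partial_tW\|\le C\sigma/\varrho$. So (\ref{vert}) gives, at the vertices,
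\[
\|\cL^\nu_\kappa W-\cL_\kappa W\|\le C\ell\sigma/\varrho\le C\theta\sigma .
\]
At a vertex with time $t$, equation (\ref{Node}) gives $\overline{\dot N}-\dot N=N\Delta_1+\Delta_1^TN+O(\ell)$. Here $\Delta_1=A_0(t)-\overline{A_0}$ has norm at most $C\varrho^\alpha$. Hence, by (\ref{vert}) and (\ref{young}),
\[
\cL^\nu_\kappa N=-\epsilon N-\mu I+N(\Delta+\Delta_1)+(\Delta+\Delta_1)^TN+O(\varrho)\preceq(-\mu+C\sigma)I .
\]
By (\ref{LN}), the same upper bound holds for $\cL_\kappa N$ on $G$.

\medskip\noindent{\bf Step 5: Feasibility.}
Let $M=N+\Gamma W$. The assumptions give $a_\nu\le C\theta^\alpha\min(1,\sigma)$ and $b_\nu\le C\theta\varrho$. Therefore
\[
E_\nu\le Ca_\nu(1+\Gamma\sigma)+Cb_\nu(1+\Gamma\sigma/\varrho)\le C\sigma+C\theta^\alpha\Gamma\sigma .
\]
We arrive at the bound (\ref{final}) once more, and fix $\theta$ and $\Gamma$ as before. For $\delta=c_1\epsilon^q$ we have $\sigma_0\le(c_1^{2\alpha}+c_1)\mu$. If $c_1$ is small, Lemma \ref{crit} gives feasibility, and (\ref{count}) gives $\#\cT\le C\epsilon^{-q}$.
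\end{proof}

\section{The exponents cannot be improved}\label{s:low}

Fix $1\le m\le n$. After rescaling $t$ and the $x_i$, we may take $T=s_1=\ldots=s_n=1$. Define $m\times m$ matrices $J$ and $E$ by $Je_1=0$, $Je_i=e_{i-1}$ for $i\ge2$, and $E=e_me_1^T$.

\subsection{The number of pieces along the orbit}

Let $\omega$ be continuous and $1$-periodic with mean zero. Put
\[
P(t)=\exp\Big(E\int_0^t\omega(s)\,ds\Big),\qquad A=\omega E+P(J-I)P^{-1}.
\]
The equation $\dot v=Av$ has the fundamental matrix $P(t)e^{t(J-I)}$. Its monodromy matrix $e^{J-I}$ has a single Jordan block, of size $m$, with eigenvalue $e^{-1}$. We use two choices of $\omega$:
\begin{enumerate}
\item[(a)] $\omega(t)=\cos2\pi t$;
\item[(b)] the Weierstrass function $\omega(t)=\sum_{j\ge1}b^{-j\alpha}\cos(2\pi b^jt)$, where $0<\alpha<1$ and $b$ is an integer with $b^{1-\alpha}\ge1+8\pi$.
\end{enumerate}
In case (b), $\omega$ is $\alpha$-H\"older. Moreover, for every interval $\cI$ of length $|\cI|<1$ and every $a\in\R$,
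\begin{equation}\label{weier}
\int_\cI|\omega-a|\,dt\ge c|\cI|^{1+\alpha}.
\end{equation}
To see this, choose $j$ with $b^{-j}\le|\cI|<b^{1-j}$ and integrate $(\omega-a)\cos(2\pi b^jt)$ over a subinterval of length $b^{-j}$. Constants and higher frequencies contribute zero, and the $j$-th term contributes $\frac12b^{-j(1+\alpha)}$. The sum of the lower frequencies has Lipschitz constant at most $\frac14b^{j(1-\alpha)}$, so it contributes at most $\frac14b^{-j(1+\alpha)}$ in modulus.

\begin{lemma}\label{pieces}
Let $\epsilon>0$ and $B=A+(1-\epsilon)I$. Let $M(t)\succ0$ be continuous, $1$-periodic and piecewise affine with at most $L$ pieces in $[0,1]$. Assume that
\[
R:=-(\dot M+MB+B^TM)\succeq0
\]
on each piece. Then $L\ge c\epsilon^{-(2m-1)}$ in case (a), and $L\ge c\epsilon^{-m/\alpha}$ in case (b).
\end{lemma}

\begin{proof}
We may assume that $\epsilon$ is small, that $L$ exceeds any given constant, and that $\|M(0)\|=1$. Write $|\xi|_t=(\xi^TM(t)\xi)^{1/2}$. Let $Z=e^{-\epsilon t}Pe^{tJ}$ be the fundamental matrix of $B$, and put $u=Ze_1$ and $v=Ze_m$.

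\medskip\noindent{\bf Step 1: The metric is nearly of rank one.}
We have $\frac d{dt}(Z^TMZ)=-Z^TRZ\preceq0$. So for integers $k\ge0$,
\[
\Big|\sum_{j=0}^{m-1}\frac{k^j}{j!}e_{m-j}\Big|_0=|e^{kJ}e_m|_0\le e^{\epsilon k}.
\]
Take $k=i\lceil1/\epsilon\rceil$ for $i=0,\ldots,m-1$ and invert the Vandermonde matrix $(i^j)$. This gives $|e_{m-j}|_0\le C\epsilon^j$, and hence $M(0)=e_me_m^T+O(\epsilon)$.

For $0\le t\le1$, the matrix $Z^TMZ$ lies between $Z(1)^TM(0)Z(1)$ and $M(0)$. Since $e_m^Te^{tJ}=e_m^T$, both bounds equal $e_me_m^T+O(\epsilon)$. Consequently, on $[0,1]$,
\begin{equation}\label{rank}
P^TMP=e_me_m^T+O(\epsilon),\qquad|u|_t\le C\epsilon^{m-1},\qquad\int_0^1\|R\|\,dt\le C\epsilon .
\end{equation}
As $Z(1)e_1=e^{-\epsilon}e_1$, the function $r:=u^TRu\ge0$ satisfies
\begin{equation}\label{intr}
\int_0^1r\,dt=(1-e^{-2\epsilon})|e_1|_0^2\le C\epsilon^{2m-1}.
\end{equation}
Also $Eu=e^{-\epsilon t}Pe_m$, so (\ref{rank}) gives
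\begin{equation}\label{Eu}
|Eu|_t=1+O(\epsilon),\qquad v^TMEu=1+O(\epsilon).
\end{equation}

\medskip\noindent{\bf Step 2: Good intervals.}
By (\ref{rank}), $\int_0^1\|\dot M\|\,dt\le C_1$ for a constant $C_1$. Cut the pieces at the multiples of $1/(8L)$, which leaves at most $9L$ intervals. On each of them $\dot M$ is constant. Call an interval good if it lies in $[0,1/8]$ and $\|\dot M\|\le16C_1$ on it. On good intervals $\|R\|\le C$. Their total length is at least $1/16$, so H\"older's inequality gives
\begin{equation}\label{good}
\sum_{\cI\text{ good}}|\cI|^{1+\beta}\ge cL^{-\beta}\qquad(0<\beta\le1).
\end{equation}

\medskip\noindent{\bf Step 3: Case (a).}
Differentiate $r=-\frac d{dt}(u^TMu)$, using $\ddot M=0$, $\dot u=Bu$ and the definition of $R$. The result is
\[
\dot r=2\dot u^TM\dot u+(4B\dot u-2\ddot u)^TMu+4\dot u^TRu .
\]
If $m\ge2$, then $\dot u=\omega Eu-\epsilon u$, (\ref{rank}) and (\ref{Eu}) show that the first two terms add up to $2\omega^2+O(\epsilon)$. If $m=1$, they add up to $(4B^2-2\dot B)Mu^2=4\omega^2-2\dot\omega+O(\epsilon)$. In both cases their sum is at least $1/2$ on $[0,1/8]$.

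On a good interval $\cI$ with left endpoint $t_0$, the Cauchy--Schwarz inequality for $R$ now gives $\dot r\ge\frac12-C\sqrt r$. Thus $\dot r\ge\frac14$ whenever $r$ is below a fixed constant. Since $r(t_0)\ge0$, we get $r(t)\ge c(t-t_0)$ and $\int_\cI r\,dt\ge c|\cI|^2$. By (\ref{intr}) and (\ref{good}), $L^{-1}\le C\epsilon^{2m-1}$.

\medskip\noindent{\bf Step 4: Case (b).}
The matrix $B-\omega E$ is $C^1$. On a good interval we can therefore write $v^TRu=-\omega\psi+\psi_1$, where $\psi=v^T(ME+E^TM)u$, and $\psi,\psi_1$ have Lipschitz constants at most $C$. By (\ref{rank}) and (\ref{Eu}), $\psi=1+O(\epsilon)$ if $m\ge2$, and $\psi=2+O(\epsilon)$ if $m=1$. Freeze $\psi$ and $\psi_1$ at one point and apply (\ref{weier}). For large $L$ this yields
\[
\int_\cI|v^TRu|\,dt\ge c|\cI|^{1+\alpha}-C|\cI|^2\ge\tfrac c2|\cI|^{1+\alpha}.
\]
Summing over the good intervals, we obtain
\[
cL^{-\alpha}\le\int_0^1|v^TRu|\,dt\le\Big(\int_0^1v^TRv\,dt\int_0^1r\,dt\Big)^{1/2}\le C\epsilon^m .\qedhere
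\]
\end{proof}

\subsection{Numerical diffusion on the standard triangulation}

Let $0<\alpha<2$ and $\cC=S^1_1\times[-1,1]^n$. Put $\xi(t)=\frac1{16}\sin2\pi t$ and $y=x-\xi(t)e_1$, and consider
\begin{equation}\label{ex}
f(t,x)=\dot\xi(t)e_1+\diag(J-4I,-5I)\,y+g(y_1)e_m,\qquad g(s)=\int_0^s|\tau|^\alpha d\tau .
\end{equation}
The second block is absent if $m=n$. Then $f\in\cF_\alpha$, and $y=0$ is a periodic orbit with $\nu_0=4$ and block size $m$. On $\cC$ we have $|\dot\xi|\le\frac12$ and $|g(y_1)|\le2|y_1|$. On the faces $x_i=\pm1$ this gives $\pm f_i\le\frac12-4\cdot\frac{15}{16}+2\cdot\frac{17}{16}<0$. Also $(|y|^2)'\le-2|y|^2$ on $\cC$. So $\cC$ is positively invariant and lies in the basin.

\begin{lemma}\label{diffusion}
For all sufficiently large $K$ the following holds. If $\cT^\cC_K$ carries a CPA metric of rate $4-\epsilon$ for (\ref{ex}), then $\epsilon\ge c\,2^{-K\alpha/(2m)}$.
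\end{lemma}

\begin{proof}
Put $\eta=2^{-K}$ and note that $\cD=\cC$.

\medskip\noindent{\bf Step 1: A Markov chain on the vertices.}
For each vertex $z$ choose a simplex which contains $z+s\tf(z)$ for all small $s\ge0$. This is possible because $\tf$ points inwards on $\partial\cC$. If $d_j$ are the edge vectors of this simplex at $z$, then
\[
\tf(z)=\sum_j\lambda_jd_j,\qquad\lambda_j\ge0,\qquad\sum_j\lambda_j\le C/\eta,\qquad d_j\in\eta\{-1,0,1\}^{n+1}.
\]
For periodic $\varphi$ define $\cG\varphi(z)=\sum_j\lambda_j(\varphi(z+d_j)-\varphi(z))$. This is the generator of a Markov chain with finitely many states. Let $\langle\cdot\rangle$ be the mean with respect to an invariant probability, so that $\langle\cG\varphi\rangle=0$ for all $\varphi$.

\medskip\noindent{\bf Step 2: The chain spreads over a distance $\sqrt\eta$.}
By Taylor's theorem, $|\cG\varphi-\varphi'|\le C\eta\max\|\nabla^2\varphi\|$, with the maximum over the chosen simplex. Apply this to $|y|^2$, to $|y|^4$, and to a periodic primitive of $\dot\xi^2-\int_0^1\dot\xi^2dt$. For small $\eta$ we obtain in turn
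\begin{equation}\label{mom}
\langle|y|^2\rangle\le C\eta,\qquad\langle|y|^4\rangle\le C\eta\langle|y|^2+\eta^2\rangle\le C\eta^2,\qquad\langle\dot\xi^2\rangle\ge c .
\end{equation}

Since $\tf$ has $t$-component $1$, the $\lambda_j$ of the edges with $t$-component $+\eta$ add up to at least $1/\eta$. Along such an edge, $y_1$ changes by $\eta(k-\dot\xi)+O(\eta^2)$ with $k\in\{-1,0,1\}$, and $|k-\dot\xi|\ge|\dot\xi|$. Hence
\[
\cG(y_1^2)-2y_1\cG y_1=\sum_j\lambda_j\big(y_1(z+d_j)-y_1(z)\big)^2\ge\eta\dot\xi^2-C\eta^2 .
\]
Take the mean and use $|\cG y_1|\le C(|y|+\eta)$ and (\ref{mom}). This gives $c\eta\le C\langle y_1^2\rangle^{1/2}\eta^{1/2}$, and so $\langle y_1^2\rangle\ge c\eta$. By the Paley--Zygmund inequality, the event $y_1^2\ge\frac12\langle y_1^2\rangle$ has probability at least $\langle y_1^2\rangle^2/(4\langle y_1^4\rangle)\ge c$. Therefore
\begin{equation}\label{spread}
\langle|y_1|^{\alpha/m}\rangle\ge c\,\eta^{\alpha/(2m)}.
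\end{equation}

\medskip\noindent{\bf Step 3: Reduction to a scalar inequality.}
Let $M$ be the upper left $m\times m$ block of the metric. It is affine on each simplex, and $D_xf$ is block diagonal. So at every vertex
\[
\cG M+MB+B^TM\preceq0,\qquad B=-\epsilon I+J+|y_1|^\alpha E .
\]
Define
\[
\phi(z)=\min\{v^TM(z)v:\ v_1,\ldots,v_m>0,\ v_1\cdots v_m=1\}>0 .
\]
The minimum is attained, since the constraint set is closed and $M(z)\succ0$. Fix $z$ and a minimizer $v$. The Lagrange condition reads $(Mv)_i=\phi/(mv_i)$. By the inequality of the arithmetic and geometric means,
\[
v^TMBv=\phi\Big[-\epsilon+\frac1m\Big(\sum_{i<m}\frac{v_{i+1}}{v_i}+|y_1|^\alpha\frac{v_1}{v_m}\Big)\Big]\ge\phi\,\big(|y_1|^{\alpha/m}-\epsilon\big).
\]
We have $\phi(z+d_j)\le v^TM(z+d_j)v$ and $\log s\le s-1$. Thus, at $z$,
\[
\cG\log\phi\le\frac{\cG\phi}{\phi}\le\frac{v^T(\cG M)v}{\phi}\le2\big(\epsilon-|y_1|^{\alpha/m}\big).
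\]
Taking the mean gives $\epsilon\ge\langle|y_1|^{\alpha/m}\rangle$, and (\ref{spread}) completes the proof.
\end{proof}

\subsection{Optimality}

\begin{theorem}\label{thC}
Let $1\le m\le n$ and $\alpha>0$, and let $p,q$ be given by (\ref{pq}). Each of the following statements holds for some $f\in\cF_\alpha$ with an exponentially stable periodic orbit $\Omega$ of block size $m$, and for all $\epsilon>0$.
\begin{enumerate}
\item[(i)] There is a compact set $\cC=\overline{\cC^\circ}\subset A(\Omega)$ with $\Omega\subset\cC^\circ$ such that, for all large $K$, the triangulation $\cT_K^\cC$ carries a CPA metric of rate $\nu_0-\epsilon$ only if $h\le C\epsilon^p$.
\item[(ii)] A triangulation $\cT$ with $\Omega\subset\cD$ carries a CPA metric of rate $\nu_0-\epsilon$ only if $\#\cT\ge c\epsilon^{-q}$.
\end{enumerate}
Whenever the exponent equals $2m-1$, the system can be chosen linear and analytic.
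\end{theorem}

\begin{proof}
Let $\hat A=\diag(A,-2I)$ be of size $n$, with $A$ as in Lemma \ref{pieces}. In case (a) take $f=\hat A(t)x$. In case (b) take
\[
f(t,x)=\sum_{i=1}^n\int_0^{x_i}\hat A(t+s)e_i\,ds .
\]
Here $\partial_{x_i}f=\hat A(t+x_i)e_i$ and $\partial_tf=\sum_i(\hat A(t+x_i)-\hat A(t))e_i$, so $f\in\cF_\alpha$. In both cases $x=0$ is a periodic orbit with $A_0=\hat A$, $\nu_0=1$ and block size $m$.

Restrict the upper left $m\times m$ block of a CPA metric of rate $1-\epsilon$ to the line $x=0$. This function satisfies the assumptions of Lemma \ref{pieces}. Each simplex meets the line in a convex set, so we may take $L=2\#\cT+1$. This proves (ii), by case (a) if $q=2m-1$ and by case (b) otherwise; note that $q>2m-1$ forces $\alpha<1$.

For (i) let $\cC=S^1_1\times[-1,1]^n$. If $p=2m-1$, use case (a) with $L=2^K$. Otherwise $p=2m/\alpha$ and $\alpha<2$, and Lemma \ref{diffusion} applies.
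\end{proof}

By Lemma \ref{sound}, the exponents in Theorems \ref{thA} and \ref{thB} and in Corollary \ref{cor} are therefore optimal. Since $\cF_\alpha\subset C^2$ for every $\alpha>1$, the exponent $1/(2m)$ in the error bound for $C^2$ systems cannot be raised either.

\end{document}
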